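\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{statement}[theorem]{Statement}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\TS}{T\mathbb{S}^{n-1}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\vp}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Range of momentum ray transforms]{Momentum ray transforms: a short proof of the range characterization in the Schwartz space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krishnan, Manna, Sahoo and Sharafutdinov described the range of the momentum ray transforms $f\mapsto(I^0f,\dots,I^mf)$ on rank $m$ symmetric tensor fields of the Schwartz class. We give a short self-contained proof of their theorem. The data determine the $m$-jet of a function $\wh h(y,\xi)$ along the hypersurface $\la y,\xi\ra=0$. For $n\ge3$, the John equations force this jet to be polynomial in $\xi$, and the coefficients of the polynomial are the components of $\wh f(y)$. Neither induction on the rank nor the scalar range theorem is used. Combined with Borel's theorem, the same argument settles the two-dimensional case.
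\end{abstract}

\maketitle

\section{Introduction}

Which functions of a line are line integrals? F.~John \cite{J} answered this question in $\R^3$ by means of one ultrahyperbolic equation. Its version for momentum ray transforms of tensor fields was settled by Krishnan, Manna, Sahoo and Sharafutdinov \cite{KMSS2}. The purpose of this note is a simpler proof of their results.

Oriented lines $\{x+t\xi\mid t\in\R\}$ in $\R^n$ correspond to points of
$$
\TS=\{(x,\xi)\in\R^n\times\R^n\mid |\xi|=1,\ \la x,\xi\ra=0\}.
$$
The Schwartz space $\Sc(\TS)$ consists of smooth functions that decay rapidly in $x$, with all derivatives, in local trivializations of this vector bundle. We write $S^m\R^n$ for the space of complex symmetric tensors of rank $m$. Such a tensor $a$ is the same thing as a homogeneous polynomial $\la a,\xi^m\ra=a_{i_1\dots i_m}\xi^{i_1}\dots\xi^{i_m}$ of degree $m$, where repeated indices are summed. The {\it ray transform} of $f\in\Sc(\R^n;S^m\R^n)$ is
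$$
(If)(x,\xi)=\int_{\R}\la f(x+t\xi),\xi^m\ra\,dt\qquad\big((x,\xi)\in\TS\big).
$$
Its range is described with the help of the {\it John operators}
$$
J_{ij}=\frac{\partial^2}{\partial x^i\partial\xi^j}-\frac{\partial^2}{\partial x^j\partial\xi^i},
$$
which act on functions on $\Omega=\R^n\times(\R^n\setminus\{0\})$. Throughout, $\omega$ stands for $\xi/|\xi|$. The following theorem is due to Sharafutdinov \cite[Theorem 2.10.1]{Sh}; for the scalar case $m=0$ see \cite{H,Go}.

\begin{theorem}\label{ThSh}
For $n\ge3$, a function $\vp\in\Sc(\TS)$ equals $If$ for some $f\in\Sc(\R^n;S^m\R^n)$ if and only if $\vp(x,-\xi)=(-1)^m\vp(x,\xi)$ and every product of $m+1$ John operators annihilates $|\xi|^{m-1}\vp(x-\la x,\omega\ra\omega,\omega)$.
\end{theorem}

A Sobolev space version is given in \cite{KS}. In the plane, moment conditions of Gelfand -- Helgason -- Ludwig type \cite{GGV,H} replace the differential equations; the tensor case is due to Pantjukhina \cite{P}. None of these theorems will be used below.

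\bigskip

The {\it momentum ray transforms} $I^k:\Sc(\R^n;S^m\R^n)\to\Sc(\TS)$ are given by
$$
(I^kf)(x,\xi)=\int_{\R}t^k\la f(x+t\xi),\xi^m\ra\,dt\qquad(k=0,1,\dots).
$$
An inversion procedure for $f\mapsto(I^0f,\dots,I^mf)$ was found in \cite{KMSS1}, and shorter collections $(I^0f,\dots,I^kf)$ are studied in \cite{MS}. With functions $\vp^0,\dots,\vp^m\in\Sc(\TS)$ we associate the function
\begin{equation}\label{psi}
\psi(x,\xi)=\frac1{|\xi|}\sum_{\ell=0}^m\binom m\ell\big(-\la x,\omega\ra\big)^{m-\ell}\,
\vp^\ell\big(x-\la x,\omega\ra\omega,\omega\big)
\end{equation}
on $\Omega$, which is denoted by $\psi^m$ in \cite{KMSS2}. Here is the main theorem of that paper.

\begin{theorem}[{\cite[Theorem 1.3]{KMSS2}}]\label{ThMain}
Let $n\ge3$, $m\ge0$ and $\vp^0,\dots,\vp^m\in\Sc(\TS)$. There is a field $f\in\Sc(\R^n;S^m\R^n)$ with $I^kf=\vp^k$ for $0\le k\le m$ if and only if
\begin{equation}\label{parity}
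\vp^k(x,-\xi)=(-1)^{m-k}\vp^k(x,\xi)\qquad(0\le k\le m)
\end{equation}
and the function \eqref{psi} satisfies
\begin{equation}\label{john}
J_{i_1j_1}\dots J_{i_{m+1}j_{m+1}}\psi=0\qquad(1\le i_1,j_1,\dots,i_{m+1},j_{m+1}\le n).
\end{equation}
\end{theorem}

To state its two-dimensional companion, put $\xi^*=(-\xi_2,\xi_1)$ for $\xi\in\R^2$.

\begin{theorem}[{\cite[Theorem 1.4]{KMSS2}}]\label{ThPlane}
Let $m\ge0$ and $\vp^0,\dots,\vp^m\in\Sc(T\mathbb S^1)$. There is a field $f\in\Sc(\R^2;S^m\R^2)$ with $I^kf=\vp^k$ for $0\le k\le m$ if and only if \eqref{parity} holds and there are tensors $\mu^{\alpha\beta}\in S^m\R^2$ $(\alpha,\beta=0,1,\dots)$ such that
\begin{equation}\label{moments}
\begin{aligned}
&\int_{\R}p^r\vp^k(p\xi^*,\xi)\,dp\\
&\quad=\sum_{\alpha=0}^r\sum_{\beta=0}^k\binom r\alpha\binom k\beta
(\xi_1^*)^\alpha(\xi_2^*)^{r-\alpha}\xi_1^\beta\xi_2^{k-\beta}\,
\la\mu^{\alpha+\beta,\,r+k-\alpha-\beta},\xi^m\ra
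\end{aligned}
\end{equation}
for all $r\ge0$, $0\le k\le m$ and $|\xi|=1$.
\end{theorem}

The original proof of Theorem \ref{ThMain} applies symmetrized differential operators to $\psi$ in order to produce candidates for the scalar ray transforms of the components of $f$. Commutator formulas and several inductions show that the candidates satisfy the hypotheses of the scalar range theorem. A further computation, ending in a binomial identity, shows that the resulting field has the right data. Theorem \ref{ThPlane} is deduced there from Pantjukhina's theorem by a separate induction on $m$.

We proceed differently. If $\la f(x),\xi^m\ra$ is replaced by a function $h(x,\xi)$ that is only required to be homogeneous in $\xi$, then all data obeying \eqref{parity} are attained, by an explicit formula. Integration over lines commutes with the John operators. So the problem is to make $h$ polynomial in $\xi$ without changing its data, and after the Fourier transform this is done by taking a Taylor polynomial.

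Several ingredients are borrowed. The general plan of constructing $\wh f$ away from the origin and then bounding its derivatives near the origin is the classical one for scalar transforms \cite{H,Go}. Statement \ref{StSmooth} is a scalar fact that belongs to this plan; we claim no novelty for it, nor for the familiar device of removing moments by Borel's theorem. Formula \eqref{slice} is the slice formula \cite[(2.9)]{KMSS1} written for $h$, and \eqref{g} is the Fourier counterpart of the inversion formula \cite[Theorem 3.1]{KMSS1}. What we add is the passage to $h$ and the argument of Lemma \ref{LMain}.

Section \ref{S2} contains the proof of Theorem \ref{ThMain}, and Section \ref{S3} adapts it to the plane.

\section{Proof of Theorem \ref{ThMain}}\label{S2}

\subsection{Preliminaries}
We fix $m\ge0$ and allow any $n\ge2$ unless stated otherwise. Let $\Hc$ be the space of functions $h\in C^\infty(\Omega)$ all of whose partial derivatives decay rapidly in $x$, locally uniformly in $\xi\ne0$. Let $\Hc^m\subset\Hc$ consist of the functions with $h(x,c\xi)=c^mh(x,\xi)$ for all real $c\ne0$. Both spaces are preserved by the Fourier transform
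$$
\wh h(y,\xi)=\int_{\R^n}e^{-\I\la y,x\ra}h(x,\xi)\,dx .
$$
For $h\in\Hc$ define $M^kh\in C^\infty(\Omega)$ by
$$
(M^kh)(x,\xi)=\int_{\R}t^k\,h(x+t\xi,\xi)\,dt .
$$
The restrictions of $M^0h,\dots,M^mh$ to $\TS$ are called the {\it data} of $h$. For a field $f\in\Sc(\R^n;S^m\R^n)$, the function $h_f(x,\xi)=\la f(x),\xi^m\ra$ lies in $\Hc^m$ and has the data $I^0f,\dots,I^mf$.

Shifting and rescaling the variable $t$ gives
\begin{align}
(M^mh)(x+s\xi,\xi)&=\sum_{\ell=0}^m\binom m\ell(-s)^{m-\ell}(M^\ell h)(x,\xi)&&(h\in\Hc),\label{shift}\\
(M^kh)(x,c\xi)&=\frac{c^{m-k}}{|c|}\,(M^kh)(x,\xi)&&(h\in\Hc^m).\label{scale}
\end{align}
Hence, {\it if $h\in\Hc^m$ has the data $\vp^0,\dots,\vp^m$, then \eqref{parity} holds and the function \eqref{psi} equals $M^mh$.} Next, differentiation under the integral sign gives
$$
\partial_{x^i}\partial_{\xi^j}M^mh=M^m\partial_{x^i}\partial_{\xi^j}h+M^{m+1}\partial_{x^i}\partial_{x^j}h .
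$$
The last term is symmetric in $i$ and $j$, so
\begin{equation}\label{commute}
J_{ij}M^mh=M^mJ_{ij}h\qquad(h\in\Hc).
\end{equation}

\begin{lemma}\label{LLift}
Any functions $\vp^0,\dots,\vp^m\in\Sc(\TS)$ satisfying \eqref{parity} are the data of some $h\in\Hc^m$.
\end{lemma}

\begin{proof}
Take an even function $\rho\in\Sc(\R)$ with $\wh\rho=1$ near $0$, and put $\rho_\ell=(-1)^\ell\rho^{(\ell)}/\ell!$. Then $\rho_\ell(-t)=(-1)^\ell\rho_\ell(t)$ and $\int t^k\rho_\ell(t)\,dt=\delta_{k\ell}$. Set
\begin{equation}\label{lift}
h(x,\xi)=|\xi|^m\sum_{\ell=0}^m\rho_\ell\big(\la x,\omega\ra\big)\,\vp^\ell\big(x-\la x,\omega\ra\omega,\omega\big).
\end{equation}
The factor $\rho_\ell$ decays rapidly in the component of $x$ along $\omega$, and the factor $\vp^\ell$ in the orthogonal component. The same holds for their derivatives, and the chain rule contributes only factors of polynomial growth in $x$. Thus $h\in\Hc$. By \eqref{parity}, $h(x,-\xi)=(-1)^mh(x,\xi)$, so $h\in\Hc^m$. Finally, for $(x,\xi)\in\TS$ we have $h(x+t\xi,\xi)=\sum_\ell\rho_\ell(t)\vp^\ell(x,\xi)$, whence $M^kh=\vp^k$ on $\TS$.
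\end{proof}

Consider the smooth hypersurface
$$
\Sigma=\{(y,\xi)\in\Omega\mid\la y,\xi\ra=0\}.
$$
Call $F\in C^\infty(\Omega)$ {\it $m$-flat} if all its partial derivatives of order $\le m$ vanish on $\Sigma$. On an open part of $\Sigma$ to which a vector field $V$ is transversal, this is equivalent to the vanishing of $F,VF,\dots,V^mF$; one sees this in local coordinates where $V=\partial_s$ and $\Sigma=\{s=0\}$. We shall use two such fields: $\la\xi,\partial_y\ra$ is transversal to $\Sigma$ everywhere, and $\la y,\partial_\xi\ra$ is transversal where $y\neq0$. Indeed, they send $\la y,\xi\ra$ to $|\xi|^2$ and $|y|^2$ respectively.

\begin{lemma}\label{LSlice}
For $h\in\Hc$, the following are equivalent:
\begin{enumerate}
\item[(a)] $M^mh=0$ on $\Omega$;
\item[(b)] $M^0h=\dots=M^mh=0$ on $\Sigma$;
\item[(c)] $\wh h$ is $m$-flat.
\end{enumerate}
\end{lemma}

\begin{proof}
Every point of $\Omega$ has the form $(x+s\xi,\xi)$ with $(x,\xi)\in\Sigma$. So (a) says that the polynomial in $s$ in \eqref{shift} vanishes for all $(x,\xi)\in\Sigma$, which is (b). For $(y,\xi)\in\Sigma$, the substitution $z=x+t\xi$ with $x\in\xi^\perp$ gives
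\begin{equation}\label{slice}
\begin{aligned}
\I^k\la\xi,\partial_y\ra^k\,\wh h(y,\xi)&=\int_{\R^n}e^{-\I\la y,z\ra}\la\xi,z\ra^kh(z,\xi)\,dz\\
&=|\xi|^{2k+1}\int_{\xi^\perp}e^{-\I\la y,x\ra}(M^kh)(x,\xi)\,dx .
\end{aligned}
\end{equation}
Since the Fourier transform on $\xi^\perp$ is injective, (b) is equivalent to (c).
\end{proof}

\subsection{Necessity}
Let $\vp^k=I^kf$. These are the data of $h_f\in\Hc^m$, so \eqref{parity} holds and $\psi=M^mh_f$. The function $h_f$ is a polynomial of degree $m$ in $\xi$, and each John operator lowers this degree. Therefore a product of $m+1$ John operators annihilates $h_f$, and by \eqref{commute} it annihilates $\psi$.
\qed

\subsection{Main Lemma}

\begin{lemma}\label{LMain}
Let $h\in\Hc^m$. If $n\ge3$, assume that $\psi=M^mh$ satisfies \eqref{john}. Then for each $y\ne0$ there is a tensor $g(y)\in S^m\R^n$ such that
\begin{equation}\label{jet}
\partial_\xi^\gamma\big(\wh h(y,\xi)-\la g(y),\xi^m\ra\big)=0\qquad(|\gamma|\le m,\ \ 0\ne\xi\in y^\perp).
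\end{equation}
In particular,
\begin{equation}\label{g}
g_{i_1\dots i_m}(y)=\frac1{m!}\,\frac{\partial^m\wh h}{\partial\xi^{i_1}\dots\partial\xi^{i_m}}(y,\xi)\qquad(0\ne\xi\in y^\perp).
\end{equation}
\end{lemma}

\begin{proof}
Fix $y\neq0$. For $0\ne\eta\in y^\perp$, expand
$$
\wh h(y,\eta+sy)=\sum_{k=0}^ms^ka_k(\eta)+O(s^{m+1}),\qquad a_k(\eta)=\frac1{k!}\big(\la y,\partial_\xi\ra^k\,\wh h\big)(y,\eta).
$$
Since $\wh h\in\Hc^m$, we have $a_k(c\eta)=c^{m-k}a_k(\eta)$ for all real $c\ne0$. We claim that $a_k$ is a polynomial. For $n=2$ this follows from the homogeneity, because $y^\perp$ is a line.

Let $n\ge3$. The Fourier transform turns $J_{ij}$ into $\I L_{ij}$, where
$$
L_{ij}=y_i\frac{\partial}{\partial\xi^j}-y_j\frac{\partial}{\partial\xi^i}
$$
is differentiation in $\xi$ along the vector $y_ie_j-y_je_i$. By \eqref{john}, \eqref{commute} and Lemma \ref{LSlice}, the function $L_{i_1j_1}\dots L_{i_{m+1}j_{m+1}}\wh h$ is $m$-flat. Applying $\la y,\partial_\xi\ra^k$, which commutes with each $L_{ij}$, we get
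\begin{equation}\label{tangential}
L_{i_1j_1}\dots L_{i_{m+1}j_{m+1}}\la y,\partial_\xi\ra^k\,\wh h=0\quad\mbox{on }\Sigma\qquad(0\le k\le m).
\end{equation}
The vectors $y_ie_j-y_je_i$ span $y^\perp$. So all derivatives of $a_k$ of order $m+1$ vanish on $y^\perp\setminus\{0\}$. This set is connected, and the claim follows.

Thus $a_k$ is a homogeneous polynomial of degree $m-k$ on $y^\perp$. Therefore $\eta+sy\mapsto\sum_{k=0}^ms^ka_k(\eta)$ is a homogeneous polynomial of degree $m$ on $\R^n$, and we write it as $\la g(y),\xi^m\ra$. It differs from $\wh h(y,\cdot)$ by a smooth function whose $s$-derivatives of order $\le m$ vanish at $s=0$ for all $\eta\ne0$. This gives \eqref{jet}, and \eqref{g} is the case $|\gamma|=m$.
\end{proof}

\subsection{Sufficiency}
Assume \eqref{parity} and \eqref{john}. Lemma \ref{LLift} provides $h\in\Hc^m$ with the data $\vp^0,\dots,\vp^m$. Then $M^mh=\psi$, so Lemma \ref{LMain} provides a tensor field $g$ on $\R^n\setminus\{0\}$. Two statements finish the proof.

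\begin{statement}\label{StSmooth}
If $n\ge3$, then $g$ extends to an element of $\Sc(\R^n;S^m\R^n)$.
\end{statement}

\begin{proof}
Let $u$ be a component of $g$. By \eqref{g}, there is $G\in\Hc$ such that
$$
u(y)=G(y,\xi)\qquad(y\ne0,\ \ 0\ne\xi\in y^\perp).
$$
Taking $\xi=y_ie_j-y_je_i$ with $j\ne i$ on the set $\{y_i\ne0\}$, we see that $u$ is smooth on $\R^n\setminus\{0\}$.

Let $y\neq0$ and $|v|=1$. {\it Since $n\ge3$, some unit vector $\xi$ is orthogonal to both $y$ and $v$.} For this $\xi$ we have $u(y+sv)=G(y+sv,\xi)$ for small $s$. Hence, for all $r$ and $N$,
$$
|\la v,\partial_y\ra^ru(y)|=|\la v,\partial_y\ra^rG(y,\xi)|\le C_{r,N}(1+|y|)^{-N},
$$
with a constant independent of $y$ and $v$. By polarization, every partial derivative of order $r$ is a finite linear combination of operators $\la v,\partial_y\ra^r$. So all derivatives of $u$ are bounded on $\R^n\setminus\{0\}$ and decay rapidly at infinity.

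Such a function extends smoothly across the origin whenever $n\ge2$. Indeed, each $\partial^\gamma u$ has a bounded gradient. It therefore satisfies a Lipschitz estimate for pairs of points whose segment misses the origin, and by continuity for all pairs. Thus each $\partial^\gamma u$ extends continuously to $0$. Integration along the coordinate axes shows that these extensions are the derivatives of the extension of $u$.
\end{proof}

\begin{statement}\label{StData}
Let $n\ge2$, let $h\in\Hc^m$, and let $f\in\Sc(\R^n;S^m\R^n)$ be such that \eqref{jet} holds with $g=\wh f$ for all $y\ne0$. Then the data of $h$ are $I^0f,\dots,I^mf$.
\end{statement}

\begin{proof}
The Fourier transform of $h-h_f$ is $F(y,\xi)=\wh h(y,\xi)-\la g(y),\xi^m\ra$. By \eqref{jet}, $\la y,\partial_\xi\ra^kF=0$ on $\Sigma\cap\{y\ne0\}$ for $0\le k\le m$. By transversality, all derivatives of $F$ of order $\le m$ vanish on this set, which is dense in $\Sigma$. So $F$ is $m$-flat, and $h-h_f$ has zero data by Lemma \ref{LSlice}.
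\end{proof}

By these two statements, the inverse Fourier transform $f$ of $g$ is a Schwartz field with $I^kf=\vp^k$ for $0\le k\le m$. Theorem \ref{ThMain} is proved.
\qed

\medskip

{\bf Remark.} The proof also shows that \eqref{john} can be replaced in Theorem \ref{ThMain} by the $n-1$ equations
$$
J_{1j}^{\,m+1}\psi=0\qquad(j=2,\dots,n).
$$
Indeed, for $y_1\neq0$ the vectors $y_1e_j-y_je_1$ form a basis of $y^\perp$. The equations give $L_{1j}^{m+1}a_k=0$, so all derivatives of $a_k$ of order $(n-1)(m+1)$ vanish. Then $a_k$ is a polynomial, homogeneous of degree $m-k$. This yields \eqref{tangential} on the dense part $\{y_1\neq0\}$ of $\Sigma$, hence on all of $\Sigma$, and \eqref{john} was used only through \eqref{tangential}. For reductions of the system in Theorem \ref{ThSh}, see \cite{D,NSV}.

\section{Proof of Theorem \ref{ThPlane}}\label{S3}

In the plane, Lemma \ref{LMain} needs no differential equations. Only Statement \ref{StSmooth} has to be replaced, and this is where the moment conditions enter.

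\begin{proof}[Proof of the necessity]
We have already obtained \eqref{parity}. For $|\xi|=1$, the substitution $x=p\xi^*+t\xi$ gives
$$
\int_{\R}p^r(I^kf)(p\xi^*,\xi)\,dp=\int_{\R^2}\la x,\xi^*\ra^r\la x,\xi\ra^k\la f(x),\xi^m\ra\,dx .
$$
Expanding the first two factors of the integrand, we get \eqref{moments} with
\begin{equation}\label{mu}
\mu^{\alpha\beta}=\int_{\R^2}x_1^\alpha x_2^\beta f(x)\,dx=\I^{\alpha+\beta}\big(\partial_1^\alpha\partial_2^\beta\wh f\,\big)(0).
\end{equation}
\end{proof}

\begin{proof}[Proof of the sufficiency]
Borel's theorem \cite[Section 1.2]{Ho} says that every formal power series is the Taylor series at $0$ of a compactly supported smooth function. So some field $f_0\in\Sc(\R^2;S^m\R^2)$ satisfies \eqref{mu} with the given tensors $\mu^{\alpha\beta}$. Replacing $\vp^k$ by $\vp^k-I^kf_0$, we may assume that
$$
\int_{\R}p^r\vp^k(p\xi^*,\xi)\,dp=0\qquad(r\ge0,\ \ 0\le k\le m,\ \ |\xi|=1).
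$$
Define $h$ by \eqref{lift}. For $|\xi|=1$ we have $h(p\xi^*+t\xi,\xi)=\sum_\ell\rho_\ell(t)\vp^\ell(p\xi^*,\xi)$, so $h(\cdot,\xi)$ is orthogonal to every monomial $p^rt^q$. By homogeneity, $h(\cdot,\xi)$ is orthogonal to all polynomials for every $\xi\ne0$. In other words, all $y$-derivatives of $\wh h$ vanish on $\{y=0\}$, and then so do all mixed derivatives. By Taylor's formula near $y=0$ and the rapid decay at infinity, every partial derivative of $\wh h$ is
\begin{equation}\label{flat}
O\big(\min(|y|^N,|y|^{-N})\big)\quad\mbox{for every }N,
\end{equation}
uniformly for $|\xi|=1$.

Let $g$ be given by Lemma \ref{LMain}, and take $\xi=y^*/|y|$ in \eqref{g}. The derivatives of $y^*/|y|$ of order $j$ are $O(|y|^{-j})$. By the chain rule, $g$ is smooth on $\R^2\setminus\{0\}$ and all its derivatives obey \eqref{flat}. Hence $g$, extended by $g(0)=0$, is a Schwartz field. By Statement \ref{StData}, its inverse Fourier transform $f$ satisfies $I^kf=\vp^k$ for $0\le k\le m$.
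\end{proof}

\end{document}
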